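# When to Launch: The Approximation Threshold for Assortment Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A retailer that introduces a collection over a season must decide when each product goes on sale. The assortment packing problem of Caro, Martínez-de-Albéniz and Rusmevichientong (2014) models this decision with logit demand and preference weights that depend on a product's age. We determine how well it can be approximated for arbitrary profit margins and seasonality when life cycles peak at launch. For $T$ periods, we give a deterministic polynomial-time algorithm with ratio $(\gamma-o(1))/\ln T$, where
$$\gamma=\Big(1-\frac1e\Big)\Big(1+\ln\frac{e}{e-1}\Big)\approx0.922,$$
and we prove that no larger constant is possible unless P=NP. We also treat two neighboring regimes. If preference weights decay with age and the period weights are nonincreasing, a simple release rule is a $4/17$-approximation for all discount rates at once. If life cycles may peak late, no ratio $T^{-1+\eta}$ with $\eta>0$ is possible unless P=NP.

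**Key words:** Assortment Packing; Product Life Cycle; Multinomial Logit; Approximation Algorithms; Hardness of Approximation

## 1. Introduction

Assortment optimization asks which substitutable products a seller should offer. Most models of this decision treat the appeal of a product as fixed. In fashion, books and film, however, a product draws attention when it appears and loses it as it ages. Firms therefore spread a collection over the season, and the calendar of release dates determines which products compete with each other.

Caro et al. (2014) formalized the design of this calendar as the *assortment packing* problem. When all margins are equal, their objective is monotone and submodular, and standard methods give a $(1-1/e)$-approximation. When margins differ, a release can lower profit by diverting customers to a less profitable product. To our knowledge, the approximability of this case has remained open.

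**Informal model description:** The season has $T$ periods, each weighted by a factor for seasonality or discounting. Every product has a margin and a *life cycle*, which gives its preference weight at each age. The seller releases each product at most once and cannot withdraw it afterwards. In each period, customers choose among the released products according to a multinomial logit (MNL) model. The goal is to maximize total weighted profit.

**Fundamental challenges:** Two difficulties interact. The first is coverage: the seller must position the life cycles so that valuable periods contain attractive products. The second is cannibalization: a low-margin product that serves one period may take sales from a high-margin product in another. Treating these separately costs a factor $1-1/e$ for the first and a logarithmic factor for the second. We show that the two losses cannot both occur in full, because a product that cannibalizes a period also covers it. The constant $\gamma$ measures this effect exactly.

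### 1.1 Main Contributions

**An Optimal Guarantee:** When no product is ever more attractive than at launch, we give a deterministic $(\gamma-o(1))/\ln T$-approximation (Theorem 2 and Corollary 1). It holds for all margins and all seasonality patterns. The algorithm solves one linear program, rounds the solution to a schedule, and returns the best truncation of that schedule by margin. Its analysis rests on a sharp inequality for independent events (Lemma 3).

**Matching Hardness:** For every $\eta>0$, a ratio of $(\gamma+\eta)/\ln T$ is NP-hard to achieve on the same class (Theorem 3). For unrestricted life cycles, the trivial ratio $1/T$ is essentially optimal (Theorem 4).

**Decay with Discounting:** The hard instances have irregular life cycles and seasonality. If the life cycles and period weights are both nonincreasing, as with exponential decay and geometric discounting, we obtain the ratio $4/17$ for arbitrary margins (Theorem 1). The rule needs no knowledge of the horizon, the discount rate or future preference weights.

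### 1.2 Related Literature

**Assortments over Time:** The closest work is Caro et al. (2014). They prove NP-completeness for two periods, characterize a continuous relaxation for equal margins and exponential decay, and give heuristics with performance guarantees. We are not aware of an earlier nontrivial guarantee that is independent of the margins and weights, or of an inapproximability result. Davis et al. (2015) study a seller that adds at most one product per period, without aging. He et al. (2024) let utilities depend on past assortments and allow the assortment to be chosen anew in each period.

**Logarithmic Guarantees:** Revenue-ordered assortments achieve the ratio $1/(1+\ln(r_{\max}/r_{\min}))$ for unconstrained assortment optimization under regular choice models (Berbeglia and Joret 2020). For assigning products to display locations, El Housni and Udwani (2023) obtain $\Omega(1/\log(r_{\max}/r_{\min}))$. They group products by price, apply submodular maximization (Calinescu et al. 2011) to each group, and keep the best candidate. That method also applies here, and together with our Lemma 2 it gives $\Omega(1/\log T)$ with a suboptimal constant. We likewise average over logarithmically many candidates, but we derive all of them from one schedule. Our upper bound relaxes the clairvoyant revenue of Gallego and Berbeglia (2021), and we round it in the manner of Ageev and Sviridenko (2004).

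**Hardness of Assortment Optimization:** Aouad et al. (2018) and Désir et al. (2022) encode independent sets using geometrically spaced prices and cheap products that block expensive ones. Both of our reductions use this device. Theorem 3 combines it with the covering construction of Feige (1998) and the label cover theorem of Dinur and Steurer (2014). The additional work is to control every possible shift of a life cycle and to obtain the exact constant.

**Outline.** Section 2 defines the model. Section 3 treats decay with discounting. Section 4 presents the main algorithm and the hardness results. Proofs of the lemmas are in the appendices.

## 2. Model Formulation

**Products and life cycles.** Let $N$ be a finite set of products. Product $i$ has margin $r_i>0$ and preference weight $w_i(d)\ge0$ at age $d\in\{0,\dots,T-1\}$. We set $w_i(d)=0$ for $d<0$. The no-purchase option has weight 1. Period $t\in[T]$ has weight $\alpha_t\ge0$. All data are rational and listed explicitly.

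**Objective.** A schedule $s$ gives each product a release date $s_i\in[T]\cup\{\infty\}$, where $\infty$ means that it is never released. Its revenue is
$$\mathcal R(s)=\sum_{t=1}^T\alpha_tR_t(s),\qquad R_t(s)=\frac{\sum_i r_i\,w_i(t-s_i)}{1+\sum_i w_i(t-s_i)}.$$
Let $\mathrm{OPT}=\max_s\mathcal R(s)$, and assume $\mathrm{OPT}>0$. Throughout, $q=1-1/e$, so that $\gamma=q+q\ln(1/q)$.

Each result states which of the following assumptions it uses.

**Assumption 1 (Peak at launch).** $w_i(d)\le w_i(0)$ for all $i$ and $d$.

**Assumption 2 (Decay with discounting).** Each $w_i(d)$ is nonincreasing in $d\ge0$, and $\alpha_1\ge\dots\ge\alpha_T$.

### 2.1 The Effective Horizon

Let $M_t=\max_sR_t(s)$. Since $R_t$ is monotone in each single weight, this maximum is attained with every weight equal to $0$ or $\max_{d<t}w_i(d)$. This is a static MNL problem, so a revenue-ordered assortment solves it (Talluri and van Ryzin 2004). We have $M_1\le\dots\le M_T=:M$ and
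$$\max_t\alpha_tM_t\le\mathrm{OPT}\le\sum_t\alpha_tM_t,$$
which gives a trivial $1/T$-approximation.

Define the *effective horizon* $\Gamma=M\sum_t\alpha_t/\max_t\alpha_tM_t$. Then $\Gamma\ge1$ and
$$M\sum_t\alpha_t\le\Gamma\cdot\mathrm{OPT}.\tag{1}$$

**Remark 1 (Size of $\Gamma$).** Under Assumption 1, all the $M_t$ are equal, so $\Gamma=\sum_t\alpha_t/\max_t\alpha_t\le T$. We also have $\Gamma\le T$ for arbitrary life cycles when all the $\alpha_t$ are equal.

### 2.2 Acceptable Products

We use the standard representation of MNL as a race. Let $E_0$ and $(E_i)_{i\in N}$ be independent unit exponentials. A product of weight $w_i$ has clock $E_i/w_i$, the no-purchase option has clock $E_0$, and the earliest clock wins.

Call a product *acceptable* if its clock is below $E_0$. The variable $u=e^{-E_0}$ is uniform on $(0,1)$. Given $u$, products are acceptable independently, with probabilities $1-u^{w_i}$. The customer buys an acceptable product if there is one, and buys nothing otherwise.

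## 3. Decaying Products with Discounting

We begin with the regime in which cannibalization is easy to control. Index the products so that $r_1\ge r_2\ge\cdots$.

**Release rule:** In each period, let $i$ be the first unreleased product. If the products already released earn less than $r_i/2$ in this period, release $i$ and repeat. Otherwise, or if no product remains, move to the next period.

Let $s$ be the resulting schedule. The next lemma says that its products earn a constant fraction of what they would earn with no competition.

**Lemma 1.** *Under Assumption 2, for every period $t$,*
$$\sum_i r_i\,\frac{w_i(t-s_i)}{1+w_i(t-s_i)}\le\frac94R_t(s).$$

**Theorem 1.** *Under Assumption 2, every schedule $s'$ and every $\tau\le T$ satisfy*
$$\sum_{t\le\tau}R_t(s')\le\frac{17}4\sum_{t\le\tau}R_t(s).$$
*Consequently, $\mathcal R(s)\ge\frac4{17}\mathrm{OPT}$.*

*Proof.* Consider the sales of product $i$ under $s'$ in a period $t\le\tau$, at age $d=t-s_i'\ge0$.

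If $s_i+d\le\tau$, these sales earn at most $r_iw_i(d)/(1+w_i(d))$. This is the term for product $i$ and period $s_i+d$ in Lemma 1, and no term is used twice. All such sales therefore earn at most $\frac94\sum_{t\le\tau}R_t(s)$.

Otherwise $s_i>\tau-d\ge\tau-t+1$. The rule then leaves $i$ unreleased at the end of period $\tau-t+1$, so $r_i\le2R_{\tau-t+1}(s)$. Market shares sum to at most 1, so all such products together earn at most $2R_{\tau-t+1}(s)$ in period $t$.

Summing over $t$ proves the first claim. The second follows because a nonincreasing $\alpha$ is a nonnegative combination of indicators of prefixes. ∎

## 4. General Life Cycles and Seasonality

Section 4.1 shows that only logarithmically many margin levels matter. Section 4.2 gives the algorithm, and Section 4.3 shows that its constant is optimal. Section 4.4 considers life cycles that peak late.

### 4.1 Warm-up: Reducing the Range of Margins

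Fix a rational $\epsilon\in(0,1/7]$. Let $H=M/\epsilon$ and $\theta_j=H(1+\epsilon)^{-j}$. Let $J$ be the smallest index with $\theta_J\le\epsilon M/\Gamma$. By (1) and the minimality of $J$,
$$\theta_J\sum_t\alpha_t\le\epsilon\,\mathrm{OPT},\qquad (J+1)\ln(1+\epsilon)\le\ln(2\Gamma/\epsilon^2).\tag{2}$$

We form the *rounded instance* in three steps.

1. If $r_i>H$, multiply $w_i(\cdot)$ by $r_i/H$ and replace $r_i$ by $H$.
2. Delete the products with margin below $\theta_J$.
3. Round each remaining margin down to $\{\theta_0,\dots,\theta_J\}$.

**Lemma 2.** *The optimum of the rounded instance is at least $(1-3\epsilon)\mathrm{OPT}$. Each of its schedules earns at least as much in the original instance.*

### 4.2 Main Result: Approximation Guarantee

In this subsection, margins, weights and $\mathcal R$ refer to the rounded instance. The symbol $\mathrm{OPT}$ still denotes the original optimum.

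Suppose that each product $i$ is *present* independently with probability $p_i$. With the minimum of the empty set taken to be 0, define
$$f(\theta;p)=\mathbb E\big[\min\{r_i: i\text{ present},\ r_i\ge\theta\}\big],\qquad \bar f(p)=\int_0^\infty\min\Big\{1,\sum_{i:\,r_i\ge\theta}p_i\Big\}\,d\theta.$$
By the union bound, $\bar f(p)$ is at least the expected largest present margin.

A *fractional schedule* is a vector $x\ge0$ with $\sum_{\tau\in[T]}x_{i\tau}\le1$ for each $i$. Let $p_t(x,u)$ be the vector with coordinates
$$p_{it}(x,u)=\sum_\tau x_{i\tau}\big(1-u^{w_i(t-\tau)}\big),$$
and define
$$U(x)=\sum_t\alpha_t\int_0^1\bar f\big(p_t(x,u)\big)\,du,\qquad \Phi(x)=\sum_{j=0}^J\sum_t\alpha_t\int_0^1f\big(\theta_j;p_t(x,u)\big)\,du.$$

For a schedule $s$, let $s^j$ be the *truncation* that cancels the release of every product with margin below $\theta_j$. By Section 2.2, the margin of a purchase lies between the smallest and the largest acceptable margin. Hence, if $x$ is the incidence vector of $s$,
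$$\mathcal R(s)\le U(x),\qquad\sum_{j=0}^J\mathcal R(s^j)\ge\Phi(x).\tag{3}$$

**Algorithm:**

1. Find a fractional schedule $x$ that nearly maximizes the concave function $U$.
2. For each product in turn, replace its row of $x$ by whichever of its $T+1$ integral choices gives the largest estimated value of $\Phi$. Call the resulting schedule $s$.
3. Return the best of $s^0,\dots,s^J$.

**Theorem 2.** *For arbitrary life cycles, the algorithm is deterministic, runs in time polynomial in the input length, $\Gamma$ and $1/\epsilon$, and returns a schedule with revenue at least*
$$\frac{\gamma-6\epsilon}{\ln(2\Gamma/\epsilon^2)}\,\mathrm{OPT}.$$

Taking $\epsilon=1/\lceil7+\ln T\rceil$ and using Remark 1 gives the following.

**Corollary 1.** *There is a deterministic polynomial-time $(\gamma-o(1))/\ln T$-approximation under Assumption 1. The same holds for arbitrary life cycles when all period weights are equal.*

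The proof of Theorem 2 uses two lemmas. The first compares the smallest present margin, averaged over truncations, with the upper bound $\bar f$.

**Lemma 3.** *If all margins exceed $L>0$, then for every $p\in[0,1]^N$,*
$$L+\int_L^\infty f(\theta;p)\,\frac{d\theta}{\theta}\ \ge\ \gamma\,\bar f(p).$$

The following example explains the constant.

**Example 1.** Take many products of margin 1 with equal probabilities that sum to 1. Add products that are always present, with margins finely spaced in $(0,q]$. Then $\bar f=1$. In the limit, $f(\theta)=q$ on $(q,1]$ and $f(\theta)=\theta$ on $(0,q]$. The left side of Lemma 3 tends to $q\ln(1/q)+q=\gamma$.

The second lemma handles the numerical integration.

**Lemma 4.** *Within the time bound of Theorem 2, one can find $x$ with $U(x)\ge\max U-\epsilon\,\mathrm{OPT}$, and one can evaluate $\Phi$ to additive error $\epsilon\,\mathrm{OPT}/(2|N|)$.*

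*Proof of Theorem 2.* By Lemma 2, Lemma 4 and (3), Step 1 gives $U(x)\ge(1-4\epsilon)\mathrm{OPT}$.

The function $f(\cdot\,;p)$ is constant on each interval $(\theta_{j+1},\theta_j]$ and vanishes above $H$. Apply Lemma 3 with $L=\theta_{J+1}$ for every $t$ and $u$. With (2), this gives
$$\ln(1+\epsilon)\,\Phi(x)\ge\gamma U(x)-\theta_{J+1}\sum_t\alpha_t\ge(\gamma-5\epsilon)\mathrm{OPT}.$$

The function $\Phi$ is affine in each row of $x$, so some integral choice for that row does not decrease it. By Lemma 4, Step 2 therefore lowers $\Phi$ by at most $\epsilon\,\mathrm{OPT}$ in total. From (3),
$$(J+1)\ln(1+\epsilon)\max_j\mathcal R(s^j)\ge(\gamma-6\epsilon)\mathrm{OPT}.$$
The theorem follows from (2) and Lemma 2. ∎

### 4.3 Tightness of the Guarantee

**Theorem 3.** *Fix $\eta>0$. Unless P=NP, no polynomial-time algorithm has ratio $(\gamma+\eta)/\ln T$ for all sufficiently large $T$, even under Assumption 1.*

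We build $K$ layers of products with geometrically increasing margins. In a satisfiable instance, all layers earn their full revenue. In an unsatisfiable one, a layer with noticeable sales spoils the demand of all much higher layers, as in Example 1.

**Label cover.** An instance is a bipartite multigraph with left vertex set $V$, edge set $E$, an alphabet $\Sigma=\{1,\dots,|\Sigma|\}$, and a partial map $\pi_e:\Sigma\to\Sigma$ for each edge. A labeling of the vertices satisfies $e$ if $\pi_e$ maps the left label to the right label. The *value* is the largest satisfiable fraction of edges.

Dinur and Steurer (2014, Corollary 1.4), building on Moshkovitz and Raz (2010), prove the following. For every constant $c$, it is NP-hard to distinguish value 1 from value at most $(\log n)^{-c}$, for instances of size $n$ with alphabet size at most $n$.

If the edges carry weights summing to 1, replace an edge of weight $\lambda$ by $\lfloor2|E|\lambda\rfloor$ copies. This preserves value 1 and at most doubles any value. We may thus assume that the edges are unweighted, that $|V|,|E|,|\Sigma|\le n$, and that the value is either 1 (the *yes* case) or at most $\delta=(\ln n)^{-7}$ (the *no* case).

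Fix a constant $\epsilon\le1/10$ with $1/\epsilon$ an integer. Let $n$ be large, and put $\mu=(\ln n)^{-2}$. Given sets $C_{v,a}$ and $S_{v,a}$ and a partial labeling $A$ of $V$, write
$$C(A)=\bigcup_vC_{v,A(v)},\qquad S(A)=\bigcup_vS_{v,A(v)}.$$
We think of these as the points *covered* and *spoiled* by $A$.

**Lemma 5.** *In polynomial time one can construct a finite probability space $(\Omega,\nu)$, with all point masses at most $n^{-3}$, and sets $C_{v,a},S_{v,a}\subseteq\Omega$ for $v\in V$, $a\in\Sigma$, with the following properties.*

*(i) In the yes case, some labeling $A$ has $C(A)=\Omega$ and $\nu(S(A))\le\epsilon$.*

*(ii) In the no case, every partial labeling $A$ has $\nu(C(A))\le q+\epsilon$. Moreover, if $\nu(C(A))>\mu$, then $\nu(S(A))\ge1-\mu$.*

**Instance:** We choose $K=\Theta(\log n)$ below. Set
$$b=1+\epsilon,\quad r_k=b^k,\quad B=\lceil b^K/\epsilon\rceil,\quad\ell_k=\lfloor B/r_k\rfloor,\quad g=\Big\lceil\frac{\ln(1/q)}{\ln b}\Big\rceil,\quad W=n^2B.$$

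A *cell* is an element of $Z=[K]\times\Omega$. Give the $j$-th cell the offset $\sigma=2|Z|j^2+j$. Let $\bar\sigma$ be the largest offset, and let $D=2(\bar\sigma+n)$.

Time is divided into rounds $c=1,\dots,\ell_1$, counted *backward* from the end of the season. In round $c$, cell $z$ occupies the period
$$t(c,z)=(\ell_1+1-c)D+\sigma(z),$$
and $T=\ell_1D+\bar\sigma$. The period $t(c,(k,\omega))$ has weight $\nu(\omega)$ if $c\le\ell_k$. We call these the *demand periods*. All other periods have weight 0.

For each $k\in[K]$ and $v\in V$ there is a product $(k,v)$ in *layer* $k$, with margin $r_k$. For each label $a$, this product has a *pattern* $\psi_a$, which is a function on periods. For every $c\le\ell_k$,
$$\psi_a\big(t(c,(k',\omega))\big)=\begin{cases}W&\text{if }k'=k\text{ and }\omega\in C_{v,a},\\ W^{K+2-k}&\text{if }k'\ge k+g\text{ and }\omega\in S_{v,a}.\end{cases}$$
Elsewhere $\psi_a=0$. The life cycle is $w(0)=W^{K+1}$ and $w(d)=\max_a\psi_a(a+d)$ for $d\ge1$. It satisfies Assumption 1.

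For $K\le n$ we have $T\le b^Kn^{c_0}$, where $c_0$ depends only on $\epsilon$. Take $K=\lceil c_0\ln n/(\epsilon\ln b)\rceil$. The instance then has polynomial size, and
$$\ln T\le(1+\epsilon)K\ln b.\tag{4}$$

For a product released in period $s$, call the label $a$ *aligned* if $s=a+jD$ for an integer $j\ge0$. At most one label is aligned. If there is one, the product's *nominal weight* is $\psi_a$ restricted to the rounds $c\le\ell_k-j$, and we say that the product *reaches* these rounds. Otherwise its nominal weight is 0.

**Lemma 6.** *In every schedule, a product's weight is at least its nominal weight. For a product in layer $k$, the demand periods where the two differ form at most $n+1$ groups. Each group consists of at most $\ell_k$ periods of a single cell.*

We call these the *stray* periods of the product.

*Proof of Theorem 3.*

*Yes case.* Take $A$ from Lemma 5(i), and release each product $(k,v)$ in period $A(v)$. At most $2Kn^2$ cells contain a stray period, and their masses sum to at most $2K/n$.

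Consider any other cell $(k,\omega)$ with $\omega\notin S(A)$. In each of its $\ell_k$ demand periods, only layer $k$ has positive weight, and that weight is at least $W$. Since $\ell_kr_k\ge(1-\epsilon)B$,
$$\mathrm{OPT}\ge(1-1/W)(1-\epsilon)B\cdot K(1-\epsilon-2/n)\ge(1-3\epsilon)KB.\tag{5}$$

*No case.* We use the following fact. If $\rho_1\le\rho_2\le\cdots$ lie in $(0,\infty]$, then
$$\sum_{c:\ c\rho_c\le B}\rho_c\le B.\tag{6}$$
Indeed, if $c^*$ is the largest index in the sum, then the sum is at most $c^*\rho_{c^*}$.

Fix any schedule. Let $A_k(c)$ be the partial labeling that gives $v$ the aligned label of $(k,v)$ whenever this product reaches round $c$. Define
$$m(c,\omega)=\min\{k:\omega\in S(A_k(c))\},\qquad m(c)=\min\{k:\nu(C(A_k(c)))>\mu\}.$$
Here the minimum of the empty set is $\infty$, and $r_\infty=\infty$. Since $A_k(c)$ extends $A_k(c+1)$, both quantities are nondecreasing in $c$.

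We split the revenue into four parts.

*(a) Stray sales.* By Lemma 6, a product earns at most $(n+1)\ell_kr_kn^{-3}\le2B/n^2$ in its stray periods. The total is at most $2KB/n$. In all remaining sales, the product sold has its nominal weight.

*(b) Blocked sales.* Consider the period $t(c,(k,\omega))$ with $k\ge m(c,\omega)+g$. Some product there has weight at least $W^{K+2-m(c,\omega)}$. The nominal weight of any product outside layer $m(c,\omega)$ is smaller by a factor of at least $W$. There are at most $Kn$ products, all margins are at most $B$, and $\sum_t\alpha_t\le KB$. So products outside layer $m(c,\omega)$ earn at most $K^2nB^2/W=K^2B/n$ over all these periods.

*(c) Spoiling sales.* These are the sales of layer $m(c,\omega)$ in the same periods. Write $k=m(c,\omega)+j$ with $j\ge g$. The margin earned is $b^{-j}r_k$, and the period has demand only if $cr_k\le B$. Apply (6) to $\rho_c=r_{m(c,\omega)+j}$ for each $\omega$ and $j$. The total is at most
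$$B\sum_{j\ge g}b^{-j}\le\frac{q(1+\epsilon)}{\epsilon}\,B.$$

*(d) Covering sales.* In the remaining demand periods, $k<m(c,\omega)+g$. Only layer $k$ can have positive nominal weight there, and only if $\omega\in C(A_k(c))$. For fixed $c$ and $k$, the mass of these points $\omega$ is at most:

- $\mu$ if $k<m(c)$, by the definition of $m(c)$;
- $q+\epsilon$ if $m(c)\le k<m(c)+g$, by Lemma 5(ii);
- $\mu$ if $k\ge m(c)+g$, by Lemma 5(ii), because these points lie outside $S(A_{m(c)}(c))$.

The first and third ranges contribute at most $\mu\sum_k\ell_kr_k\le\mu KB$. For the second, apply (6) to $\rho_c=r_{m(c)+j}$ for $j=0,\dots,g-1$. This gives at most $(q+\epsilon)gB$.

Since $K=O(\log n)$, parts (a) and (b) and the term $\mu KB$ are $o(B)$. Using $\ln b\le\epsilon$, we get
$$\mathrm{OPT}\le\frac{B}{\ln b}\Big[q(1+\epsilon)+(q+\epsilon)\big(\ln(1/q)+\epsilon\big)+o(1)\Big]\le\frac{(\gamma+2\epsilon)B}{\ln b}.\tag{7}$$

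By (4), the ratio of the bound in (7) to the bound in (5) is at most
$$\frac{(\gamma+2\epsilon)(1+\epsilon)}{(1-3\epsilon)\ln T}.$$
For small $\epsilon$, this is below $(\gamma+\eta)/\ln T$. An algorithm with that ratio would distinguish the two cases. ∎

### 4.4 Life Cycles That Peak Late

Without Assumption 1, the effective horizon can be exponential in $T$. The problem is then much harder.

**Theorem 4.** *Fix $\eta>0$. For unrestricted life cycles, no polynomial-time algorithm has ratio $T^{-1+\eta}$ unless P=NP, even with geometric discounting.*

The proof is in Appendix B.6.

## 5. Conclusion

For life cycles that peak at launch, the best polynomial-time ratio for assortment packing is $(\gamma\pm o(1))/\ln T$, unless P=NP. Decay together with discounting permits a constant ratio, while late peaks make the problem nearly inapproximable.

Two questions remain. The life cycles in Theorem 3 are not monotone, so the theorem does not rule out a better guarantee for decaying products under arbitrary seasonality. We also do not know the best constant under Assumption 2, or whether that case has an approximation scheme.

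## References

Ageev AA, Sviridenko MI (2004) Pipage rounding: A new method of constructing algorithms with proven performance guarantee. *J. Combin. Optim.* 8(3):307–328.

Aouad A, Farias V, Levi R, Segev D (2018) The approximability of assortment optimization under ranking preferences. *Oper. Res.* 66(6):1661–1669.

Berbeglia G, Joret G (2020) Assortment optimisation under a general discrete choice model: A tight analysis of revenue-ordered assortments. *Algorithmica* 82(4):681–720.

Calinescu G, Chekuri C, Pál M, Vondrák J (2011) Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.* 40(6):1740–1766.

Caro F, Martínez-de-Albéniz V, Rusmevichientong P (2014) The assortment packing problem: Multiperiod assortment planning for short-lived products. *Management Sci.* 60(11):2701–2721.

Davis JM, Topaloglu H, Williamson DP (2015) Assortment optimization over time. *Oper. Res. Lett.* 43(6):608–611.

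Désir A, Goyal V, Zhang J (2022) Capacitated assortment optimization: Hardness and approximation. *Oper. Res.* 70(2):893–904.

Dinur I, Steurer D (2014) Analytical approach to parallel repetition. *Proc. STOC*. arXiv:1305.1979.

El Housni O, Udwani R (2023) When location shapes choice: Placement optimization of substitutable products. arXiv:2310.08568.

Feige U (1998) A threshold of ln n for approximating set cover. *J. ACM* 45(4):634–652.

Gallego G, Berbeglia G (2021) The limits of personalization in assortment optimization. arXiv:2109.14861.

He T, Zhang Y, Zheng H (2024) Assortment optimization under history-dependent effects. arXiv:2408.10967.

Moshkovitz D, Raz R (2010) Two-query PCP with subconstant error. *J. ACM* 57(5), Article 29.

Talluri K, van Ryzin G (2004) Revenue management under a general discrete choice model of consumer behavior. *Management Sci.* 50(1):15–33.

Zuckerman D (2007) Linear degree extractors and the inapproximability of max clique and chromatic number. *Theory Comput.* 3:103–128.

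## Appendix A. Missing Proofs from Section 3

*Proof of Lemma 1.* Let $j$ be the last product released by the end of period $t$. Write $w_i$ for $w_i(t-s_i)$, and let $w=w_j$. The release condition for $j$ can be written as
$$\sum_{i<j}(r_i-r_j/2)\,w_i(s_j-s_i)<r_j/2.$$
Weights only decay, and $r_i-r_j/2\ge r_i/2$. Hence
$$y:=\frac1{r_j}\sum_{i<j}r_iw_i<1.$$
We also have $\sum_{i<j}w_i\le y$.

The left side of the lemma is at most $r_j\big(y+\frac w{1+w}\big)$, while $R_t(s)\ge r_j\frac{y+w}{1+y+w}$. If $y+w=0$, there is nothing to prove. Otherwise the ratio of these two bounds is
$$\Big(1+\frac{yw}{y+w}\Big)\Big(1+\frac y{1+w}\Big)\le\Big(1+\frac w{1+w}\Big)\Big(1+\frac1{1+w}\Big)\le\frac94.$$
The last step holds because the two factors sum to 3. ∎

## Appendix B. Missing Proofs from Section 4

### B.1 Proof of Lemma 2

Fix a schedule and a period, and write $R_t=Y/Q$, where $Y=\sum_ir_iw_i$ and $Q=1+\sum_iw_i$.

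The first step preserves $Y$ and raises $Q$ by at most $Y/H\le MQ/H=\epsilon Q$. The second step loses at most $\theta_J$, since the deleted products earn at most that much and the other shares do not fall. The third step loses a factor of at most $1+\epsilon$. So the new revenue in the period is at least $(1-2\epsilon)R_t-\theta_J$, and (2) gives the first claim.

For a schedule of the remaining products, the first and third steps can only lower revenue. This gives the second claim. ∎

### B.2 Proof of Lemma 3

We first establish an inequality in one variable.

**Lemma 7.** *For $\lambda\in(0,1]$,*
$$F(\lambda):=\frac{1-e^{-\lambda}}\lambda-(1-e^{-\lambda})\ln(1-\lambda e^{-\lambda})\ \ge\ F(1)=\gamma.$$

*Proof.* The first term equals $\int_0^1e^{-\lambda z}dz$, so its second derivative is at most $1/3$. The second term is the product of $P=1-e^{-\lambda}$ and $\beta=-\ln(1-\lambda e^{-\lambda})$. The derivative $\beta'=(1-\lambda)/(e^\lambda-\lambda)$ is decreasing and lies in $[0,1-\lambda]$. Both factors are nonnegative and concave, so $(P\beta)''\le2P'\beta'\le2(1-\lambda)$. Thus
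$$F''\le\tfrac13+2(1-\lambda).$$

Direct evaluation gives $\gamma<0.9221$ and the following lower bounds, where $F(0)$ is defined by continuity.

| $\lambda$ | 0 | .1 | .2 | .3 | .4 | .5 | .6 | .7 | .8 | .9 |
|---|---|---|---|---|---|---|---|---|---|---|
| $F(\lambda)\ge$ | 1 | .960 | .938 | .929 | .927 | .929 | .932 | .934 | .933 | .929 |

If $F''\le C$ on $[\lambda_0,\lambda_1]$, then $F$ lies at most $\frac C2(\lambda-\lambda_0)(\lambda_1-\lambda)$ below its chord. With $C=7/3$, this gives $F\ge0.927-0.003>\gamma$ on $[0,0.9]$. On $[0.9,1]$, take $C=8/15$ to get
$$F(\lambda)\ge\gamma+(0.069-0.027)(1-\lambda)\ge\gamma.\qquad∎$$

*Proof of Lemma 3.* We write $f(\theta)$ for $f(\theta;p)$.

*Step 1: isolating a unit mass.* Add a product of margin $L$ that is always present. This leaves $f$ unchanged on $(L,\infty)$ and does not decrease $\bar f$.

Sort the products by decreasing margin, and let $k$ be the first index with $p_1+\dots+p_k\ge1$. Split product $k$ into two independent products of the same margin. Give the first one probability $p'=1-\sum_{i<k}p_i$, and give the second a probability $p''$ with $(1-p')(1-p'')=1-p_k$. This changes neither $f$ nor $\bar f$.

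Call the first $k$ products the *core*, and let $a=r_k\ge L$. The core has total mass 1. If $\lambda(\theta)$ is the mass of core products with margin at least $\theta$, then $\bar f=\int_0^\infty\lambda(\theta)\,d\theta$.

Let $X$ and $Y$ be the smallest and largest present core margins, both 0 if no core product is present. Let $Q=\Pr(X>0)>0$.

*Step 2: thresholds above $a$.* Only core products matter here. The smallest present margin that is at least $\theta$ equals $X$ for $\theta\in(a,X]$, and it is at least $\theta$ for $\theta\in(X,Y]$. With $0\ln0=0$,
$$\int_a^\infty f(\theta)\frac{d\theta}\theta\ge\mathbb E\big[X\ln(X/a)+Y-X\big].\tag{8}$$

*Step 3: thresholds below $a$.* Fix $\theta\in(L,a]$. Start from the core, whose expected smallest margin is $\mathbb EX$. Add the other products of margin at least $\theta$ in decreasing order of margin. Adding product $i$ changes the current expectation $z$ to $p_ir_i+(1-p_i)z$. Hence $f(\theta)\ge\min\{\theta,\mathbb EX\}$, and
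$$L+\int_L^af(\theta)\frac{d\theta}\theta\ge\int_0^a\min\{\theta,\mathbb EX\}\frac{d\theta}\theta\ge\mathbb EX\Big(1+\ln\frac a{\mathbb EX}\Big).\tag{9}$$
The last step is an equality if $\mathbb EX\le a$. Otherwise it follows from $1+\ln z\le z$.

*Step 4: combining the bounds.* Add (8) and (9), and apply Jensen's inequality conditionally on $X>0$. The left side of the lemma is at least
$$\mathbb EY+\mathbb E\Big[X\ln\frac X{\mathbb EX}\Big]\ \ge\ \mathbb EY+\ln(1/Q)\,\mathbb EX=\int_0^\infty\big[\Pr(Y\ge\theta)+\ln(1/Q)\Pr(X\ge\theta)\big]d\theta.$$

Fix $\theta$ with $\lambda=\lambda(\theta)>0$. Let $P=\Pr(Y\ge\theta)$, so that $P\ge1-e^{-\lambda}$. Let $\pi$ be the probability that no core product with margin below $\theta$ is present. The union bound gives $\pi\ge\lambda$. By independence, $\Pr(X\ge\theta)=P\pi$ and $Q=1-(1-P)\pi$. The integrand therefore equals
$$G(P,\pi)=P\big[1-\pi\ln\big(1-(1-P)\pi\big)\big].$$

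This function is nondecreasing in $\pi$. It is also nondecreasing in $P$, because $Q\ge P$ gives
$$\partial G/\partial P=1-\pi\ln Q-P\pi^2/Q\ge0.$$
So the integrand is at least $G(1-e^{-\lambda},\lambda)=\lambda F(\lambda)\ge\gamma\lambda$, by Lemma 7. Integrating over $\theta$ completes the proof. ∎

### B.3 Proof of Lemma 4

Replace each integral over $u$ by the average over $u\in\{1/m,2/m,\dots,1\}$. Replace each number $u^{w_i(d)}$ by a rational in $[0,1]$ within $1/(m|N|)$ of it. For a monotone integrand with values in $[0,1]$, the averaging causes error at most $1/m$. The rounding changes the vector $p_t(x,u)$ by at most $1/m$ in $\ell_1$ norm.

The integrand $\bar f(p_t(x,u))$ is monotone in $u$ and lies in $[0,H]$. So $U$ changes by at most $2H\sum_t\alpha_t/m$, uniformly in $x$. The new objective is a nonnegative combination of polynomially many terms of the form $\min\{1,\text{linear in }x\}$. A linear program maximizes it.

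For $\Phi$, let $\Pi_{h,j}=\prod_{i:\,\theta_j\le r_i\le\theta_h}(1-p_i)$. Then
$$f(\theta_j;p)=\sum_{h=0}^j\theta_h\,(\Pi_{h+1,j}-\Pi_{h,j}).$$
At $p=p_t(x,u)$, each $\Pi_{h,j}$ is monotone in $u$ and lies in $[0,1]$. So $\Phi$ changes by at most $4(J+1)^2H\sum_t\alpha_t/m$.

By (1), $H\sum_t\alpha_t\le\Gamma\,\mathrm{OPT}/\epsilon$. Hence a value of $m$ polynomial in $|N|$, $\Gamma$ and $1/\epsilon$ suffices for both claims. ∎

### B.4 Proof of Lemma 5

Choose a constant prime $p$ with $1-(1-1/p)^p\le q+\epsilon/2$, and a prime $p'\in[|E|/\epsilon,\,2|E|/\epsilon]$. A point of $\Omega$ consists of three independent parts:

- edges $e_1,\dots,e_p$, obtained by drawing a right vertex $y$ with probability proportional to its degree and then drawing $p$ independent uniform edges at $y$;
- a function $\varphi:\Sigma\to[p]$ from a $p$-wise independent uniform family;
- a function $h:E\times\Sigma\to\mathbb F_{p'}$ from a pairwise independent uniform family.

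Standard families of these kinds have polynomial size. Splitting every point into $n^3$ equal copies gives the bound on point masses.

A point lies in $C_{v,a}$ if, for some $j$, the edge $e_j$ has left endpoint $v$ and $\varphi(\pi_{e_j}(a))=j$. It lies in $S_{v,a}$ if $h(e',\pi_e(a))=0$ for some edge $e$ at $v$ and some edge $e'$ with the same right endpoint as $e$, possibly $e$ itself. In both cases the projection must be defined.

*Yes case.* Under a satisfying labeling, all edges at $y$ project to the same symbol. Its image under $\varphi$ is some $j\in[p]$, so every point is covered. The definition of $S(A)$ tests $h$ on exactly $|E|$ pairs. Hence $\nu(S(A))\le|E|/p'\le\epsilon$.

*No case.* For an edge $e$ at $v$, let $A(e)=\pi_e(A(v))$. Call $e$ *live* if $A(e)$ is defined.

The probability that $e_1$ and $e_2$ are live and $A(e_1)=A(e_2)$ is at most $\delta$. Otherwise, labeling each $y$ by $A(e_2)$ for a random $e_2$ would satisfy more than a $\delta$ fraction of edges in expectation. So, except with probability $p^2\delta$, the live members of $e_1,\dots,e_p$ have distinct symbols. The independence of $\varphi$ then gives
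$$\nu(C(A))\le1-(1-1/p)^p+p^2\delta\le q+\epsilon.$$

Let $\lambda_y$ be the fraction of live edges at $y$, and let $d_y$ be the number of distinct symbols on them. The union bound gives $\nu(C(A))\le\mathbb E\lambda_y$. Labeling each $y$ by its most frequent symbol shows that $\mathbb E[\lambda_y/d_y]\le\delta$, with $0/0=0$. By Cauchy–Schwarz,
$$(\mathbb E\lambda_y)^2\le\mathbb E[\lambda_y^2/d_y]\;\mathbb E[d_y]\le\delta\,\mathbb E[d_y].$$

Suppose that $\nu(C(A))>\mu$. The definition of $S(A)$ then tests $h$ on $|E|\,\mathbb E[d_y]\ge|E|\mu^2/\delta$ distinct pairs. The expected number of zeros is at least $\epsilon\mu^2/(2\delta)$, which exceeds $1/\mu$ for large $n$. By pairwise independence and Chebyshev's inequality, the probability of no zero is at most $\mu$. ∎

### B.5 Proof of Lemma 6

After its release period $s$, a product's weight is the maximum over labels $a$ of the pattern $\psi_a$ shifted by $s-a$.

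If $s-a=jD$, then $j\ge0$, and the shift moves round $c$ to round $c-j$. Rounds with $c\le j$ leave the season. The pattern is identical in all its rounds, so the shifted pattern is exactly the nominal weight.

Now suppose that $s-a\not\equiv0\pmod D$. A period of cell $z$ can move to a period of cell $z'$ only if
$$\sigma(z')-\sigma(z)\equiv s-a\pmod D.$$
Since $D\ge2\bar\sigma$, this determines the integer
$$\sigma(z')-\sigma(z)=2|Z|(j'^2-j^2)+(j'-j),$$
where $j\ne j'$ are the indices of the two cells. Its residue modulo $2|Z|$ determines $j'-j$, and then $j'+j$ is determined as well. So there is at most one such pair $(z,z')$. The shifted pattern therefore meets at most $\ell_k$ demand periods, all in one cell.

There are at most $n$ labels, and the release period itself forms one more group. ∎

### B.6 Proof of Theorem 4

Take a graph on $[n]$ with independence number $I$. Let $T=n$, $\alpha_t=(n+1)^{-t}$ and $r_i=(n+1)^i$. Set $w_i(j-1)=n^{n+1-i}$ if $j=i$ or if $j>i$ is a neighbor of $i$. All other weights are 0.

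Release a maximum independent set in period 1. Each of its products $i$ is the only one with positive weight in period $i$, where it contributes at least $1/2$ to the objective. So $\mathrm{OPT}\ge I/2$.

Conversely, consider any schedule. Product $i$ contributes nothing before period $i$, and at most $\sum_{d\ge1}(n+1)^{-d}=1/n$ after it. In period $i$ it contributes at most 1, and only if it is released in period 1. That contribution is at most $1/n$ if a neighbor with a smaller index is also released in period 1. The products released in period 1 with no such neighbor form an independent set. Hence $\mathrm{OPT}\le I+2\le3I$.

A $T^{-1+\eta}$-approximation would thus estimate $I$ within a factor $6n^{1-\eta}$. This is NP-hard, because approximating the independence number within $n^{1-\eta'}$ is NP-hard for every $\eta'>0$ (Zuckerman 2007). ∎
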